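\documentclass[reqno,oneside]{amsart}
\usepackage{times,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OB}{\mathcal{O}}
\newcommand{\cl}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\BigC}{Big}
\newcommand{\CY}{Calabi--Yau}
\newcommand{\HM}{Horrocks--Mumford}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{convention}{Convention}

\begin{document}
\title{The Curvature of the Cones of a Calabi--Yau Variety}
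\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all points of positive curvature on the boundary of the nef,
movable and pseudo-effective cones of a \CY\ variety of any dimension
that satisfies the cone conjecture and has good minimal models.
Either the cone is a rational quadric cone with an arithmetic group,
or these points come from the Abelian fibrations of maximal
Mordell--Weil rank. In the second case the Gauss curvature vanishes
almost everywhere. For the general \HM\ quintic we deduce that the
boundary of the movable cone is strictly convex and $C^1$, is nowhere
locally $C^{1,1}$, and is nevertheless twice differentiable at a dense
set of rays.
\end{abstract}
\maketitle

The cone conjecture of Morrison, Kawamata and Totaro
\cite{Morrison,Kawamata97,Totaro} predicts that the cones of divisors of
a \CY\ variety are rational polyhedral modulo automorphisms. It does not
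say what the cones themselves look like. For a K3 surface, Kov\'acs
\cite{Kovacs} showed that the cone of curves is either entirely circular
or has no circular part, and Denisi \cite{Denisi} extended this to
hyperk\"ahler manifolds. Both results rest on an invariant quadratic
form. Fryers \cite{Fryers} worked out the movable cone of the general
\HM\ quintic, and found an irregular boundary on which he could locate
points lying on different quadrics.

Here we show that one dichotomy governs all these cones, with no
quadratic form given in advance (Theorem~\ref{thm:main}). Suppose that
the Picard number $\rho$ is at least $3$ and that the cone conjecture
holds. \emph{A single irrational boundary ray of positive curvature
forces the whole cone to be a quadric cone defined over $\Q$. If the cone
is not a quadric cone, its rays of positive curvature are exactly those
given by Abelian fibrations of Mordell--Weil rank $\rho-2$} (for the nef
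cone, those whose vertical curves are all proportional). So a strictly
convex part of such a cone is either part of a quadric or fails to be
$C^{1,1}$. We also show that the birational automorphism group of a
variety with such a fibration is thin, outside two evident cases
(Theorem~\ref{thm:thin}).

In Section~\ref{sec:hm} we return to the \HM\ quintic and determine the
regularity of its movable cone. The answer corrects
\cite[Theorem~10]{Fryers}: the boundary \emph{is} twice differentiable at
the rays considered there, and these are its only rays of positive
curvature.

We do not prove the cone conjecture. The statement about irrational rays
depends on it, and so applies wherever it is known: for instance to
surfaces \cite{Totaro}, to the \HM\ quintic \cite{Fryers}, and, given
good minimal models, to all rationally connected klt \CY\ pairs
\cite{Xu}. The results on fibrations in Sections \ref{sec:fib}
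and~\ref{sec:thin} do not use it. We do not classify points where the
second fundamental form is non-zero but degenerate, such as occur for
Abelian varieties.

The idea of magnifying a convex domain at a boundary point is due to
Benz\'ecri \cite{Benzecri}. It is known to give rigidity when the group
acts cocompactly, and there are related results for strictly convex
domains of finite covolume; see \cite{Jo,Marquis}. Our cones may have
walls, faces of any dimension, and cusps of higher rank, so the magnified
base point need not return to a compact set. The new step is to follow
the shortest lattice vector during the magnification.

\subsection*{Terminology: cones and curvature}

Let $L$ be a lattice of rank $\rho\ge3$, and put $N=L\otimes\R$. The
letter $C$ always denotes a non-empty open convex cone in $N$ whose
closure contains no line. Statements about the regularity of
$\partial C$ refer to a bounded affine slice.

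A ray in $\partial C$ is \emph{smooth} if just one supporting hyperplane
of $C$ contains it. It is \emph{exposed} if some supporting hyperplane
meets $\cl C$ only in that ray. It is \emph{curved} if there are linear
coordinates $(s,y,t)\in\R\times\R^{\rho-2}\times\R$, with $s>0$ on
$\cl C\setminus\{0\}$, in which the ray is spanned by $(1,0,0)$ and the
slice $C\cap\{s=1\}$ is given near this point by
\begin{equation}\label{eq:curved}
t>g(y),\qquad g(y)=|y|^2+o(|y|^2).
\end{equation}
In other words, the boundary has a second-order expansion at this one
point, with positive Gauss curvature. A curved ray is smooth and exposed.
We call $C$ \emph{round} if it is linearly isomorphic to
\[
Q=\{\,(s,y,t)\mid st>|y|^2,\ s>0\,\}.
\]

A \emph{\CY\ pair} is a complex projective $\Q$-factorial klt pair
$(X,\Delta)$ with $\Delta$ rational, $K_X+\Delta\equiv0$ and
$H^1(X,\OB_X)=0$. It is a \emph{\CY\ variety} if $X$ is terminal and
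$\Delta=0$. We take $N=N^1(X)$, with the lattice $L$ of Weil divisor
classes, and assume $\rho\ge3$. We write $\Amp$, $\Mov$ and $\BigC$ for
the interiors of the nef, movable and pseudo-effective cones. If $C$ is
one of these, $\Gamma$ denotes the image in $\GL(L)$ of $\Aut(X,\Delta)$
in the first case, and of the group of pseudo-automorphisms of
$(X,\Delta)$ in the other two. For a \CY\ variety the latter group is
$\Bir(X)$.

We need only the covering part of the cone conjecture. We say that it
\emph{holds for $C$} if there is a cone $\Pi\subset\cl C$, spanned by
finitely many effective divisors, such that $\Gamma\Pi\supset C$.

\section{Cones of Polyhedral Type}\label{sec:poly}

This section is pure convex geometry. Its hypothesis is that $(C,\Gamma)$
is of polyhedral type in the sense of Looijenga \cite{Looijenga}.

\begin{theorem}\label{thm:convex}
Let $\Gamma\subset\GL(L)$ preserve $C$, and let
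$w_1,\ldots,w_r\in L\cap\cl C$ be primitive vectors spanning a cone $\Pi$
with $\Gamma\Pi\supset C$. Then one of the following holds.

(i) $C$ is round and is defined by an integral quadratic form on $L$, and
$\Gamma$ has finite index in the orthogonal group of that form.

(ii) Every curved ray of $C$ is spanned by a vector $\gamma w_i$ with
$\gamma\in\Gamma$.
\end{theorem}

For $p\in\cl C$, put
\[
I(p)=\{\,v\in N\mid p+v\in\cl C\text{ and }p-v\in\cl C\,\}.
\]
This is a compact symmetric convex set. It is a neighbourhood of $0$ in
the span of the smallest face of $\cl C$ containing $p$. If $p\in C$, it
is therefore the unit ball of a norm $\|\cdot\|_p$, which varies
continuously with $p$. Let $m_1(p)\le m_2(p)$ be the first two successive
minima of $L$ for this norm. The ratio $m_2/m_1$ is unchanged by $\Gamma$
and by scaling $p$.

Fix a curved ray, with coordinates as in (\ref{eq:curved}), and put
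$p_\eps=(1,0,\eps)$. This point lies in $C$ for $0<\eps\le\eps_0$, say.

\begin{lemma}\label{lemma:short}
In the situation of Theorem~\ref{thm:convex}, suppose that $C$ is not
round. Then $m_2(p_\eps)/m_1(p_\eps)\to\infty$ as $\eps\to0$. For all
small $\eps$, the shortest non-zero vectors of $L$ for
$\|\cdot\|_{p_\eps}$ are $\pm\gamma w_i$, for some $\gamma$ and $i$.
\end{lemma}

\begin{proof}
It is enough to prove both statements along a subsequence of any given
sequence $\eps_j\to0$. Put
\[
\delta_\eps(s,y,t)=(s,\,y/\sqrt\eps,\,t/\eps),\qquad
o=(1,0,1)=\delta_\eps p_\eps.
\]
By (\ref{eq:curved}), $g(\sqrt\eps\,y)/\eps\to|y|^2$ locally uniformly.
So any Hausdorff limit of the cones $\delta_\eps\cl C$ is a closed convex
cone in $\{s\ge0\}$ that agrees with $\cl Q$ where $s>0$. Hence
$\delta_\eps\cl C\to\cl Q$.

Choose $\gamma_j\in\Gamma$ and $c_j>0$ such that
\[
q_j:=c_j\gamma_j^{-1}p_{\eps_j}=\sum_ia_{ij}w_i,\qquad
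a_{ij}\ge0,\quad\max_ia_{ij}=1.
\]
We may assume that $a_{ij}\to a_i$ for each $i$. Then $q_j$ converges to
$q=\sum a_iw_i\ne0$. Let $F$ be the smallest face of $\cl C$ containing
$q$, and let $W$ be its span. We will show that $W$ is a line.

The linear map $g_j=c_j^{-1}\delta_{\eps_j}\gamma_j$ takes $C$ to
$\delta_{\eps_j}C$, and $q_j$ to $o$. Since $o\in Q$ and $\cl Q$ contains
no line, there is a constant $K$ such that, for large $j$,
\begin{equation}\label{eq:compare}
K^{-1}|g_jv|\le\|v\|_{q_j}\le K|g_jv|\qquad(v\in N),
\end{equation}
where $|\cdot|$ is a fixed Euclidean norm. The sets $I(q_j)$ are
uniformly bounded, because the $q_j$ are. Also $q_j-\frac12q\in\cl C$ for
large $j$, so
\begin{equation}\label{eq:inner}
I(q_j)\supset\tfrac12I(q).
\end{equation}
Thus the norms $\|\cdot\|_{q_j}$ are uniformly equivalent to $|\cdot|$ on
$W$. By (\ref{eq:compare}), we may assume that $g_j|_W$ converges to an
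injective linear map $g_\infty\colon W\to N$. It satisfies
$g_\infty(F)\subset\cl Q$.

If $W=N$, then $g_\infty\cl C=\lim g_j\cl C=\cl Q$, so $C$ is round. This
has been excluded. So there is a non-zero linear form $\psi$ that is
non-negative on $C$ and vanishes on $F$. Scale the forms
$\psi\circ g_j^{-1}$ to have length $1$, and take a limit. We obtain a
non-zero form that is non-negative on $Q$ and vanishes on $g_\infty(F)$.
A supporting hyperplane of $Q$ meets $\cl Q$ in at most a ray. Since
$g_\infty$ is injective, $F$ is a ray.

Choose $i$ with $a_i>0$. Then $w_i\in F$, so $W=\R w_i$. By
(\ref{eq:inner}), $\|w_i\|_{q_j}$ is bounded. On the other hand, fix
$R>0$. Every limit of points of $R\,I(q_j)$ lies in $R\,I(q)\subset W$,
and the points of $L\setminus W$ are at a positive distance from $W$. So
for large $j$ the set $R\,I(q_j)$ contains no point of $L\setminus W$.
Hence $m_2(q_j)\to\infty$, and the shortest vectors are $\pm w_i$.
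Applying $\gamma_j$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Suppose first that $C$ is round. The elements of $\Gamma$ have
determinant $\pm1$, so they preserve the real quadratic form defining
$C$. A polyhedral cone in $\cl C$ meets the associated hyperbolic space
in a set of finite volume. So $\Gamma$ is a lattice in $O(1,\rho-1)$. By
Borel's density theorem, the $\Gamma$-invariant quadratic forms make up a
one-dimensional space. This space is defined over $\Q$, since
$\Gamma\subset\GL(L)$. The integral orthogonal group is discrete and
contains the lattice $\Gamma$, so the index is finite. This is (i).

Now suppose that $C$ is not round, and take a curved ray as above. When
$m_2>m_1$, the shortest vector is unique up to sign, and is a locally
constant function of $p$. By Lemma~\ref{lemma:short} and the
connectedness of an interval, one vector $A=\gamma w_i$ is shortest for
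all small $\eps$.

We have $p_\eps-(\eps/\eps_0)p_{\eps_0}\in\cl C$, and therefore
$m_2(p_\eps)\le(\eps_0/\eps)\,m_2(p_{\eps_0})$. The coordinate $t$ is
non-negative on $\cl C$, and $t(p_\eps)=\eps$. Hence
\[
0\le t(A)\le\eps\,\|A\|_{p_\eps}
\le\eps_0\,m_2(p_{\eps_0})\,\frac{m_1(p_\eps)}{m_2(p_\eps)}
\longrightarrow0.
\]
So $t(A)=0$. The hyperplane $t=0$ meets $\cl C$ only in the given ray,
and so $A$ spans that ray.
\end{proof}

\begin{corollary}\label{cor:flat}
In case (ii) of Theorem~\ref{thm:convex}, the Gauss curvature of
$\partial C$ vanishes almost everywhere. No non-empty open subset of
$\partial C$ is both strictly convex and $C^{1,1}$.
\end{corollary}

\begin{proof}
By Alexandrov's theorem, a convex function $g$ has a second-order
expansion at almost every point. The Hessian is non-degenerate exactly at
the curved rays, and these are countable. If $g$ were strictly convex and
$C^{1,1}$ on a ball, its gradient would be Lipschitz and injective there.
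The image of the gradient would then be a non-empty open set, of measure
$\int\det D^2g=0$.
\end{proof}

\section{Cusps}\label{sec:cusps}

We next describe how a rational ray can be curved. No fundamental domain
is needed here.

Let $A\ne0$ be a point of $\partial C$, and let $\ell$ be a non-zero
linear form that is non-negative on $C$ and vanishes at $A$. A linear map
fixing $A$ and $\ell$ acts on the affine space $\{\ell=1\}/\R A$, which
has dimension $\rho-2$.

\begin{lemma}\label{lemma:cusp}
Let $T$ be a group of linear automorphisms of $C$ fixing $A$ and $\ell$.
Suppose that $T$ acts on $\{\ell=1\}/\R A$ through a lattice $\Lambda$ of
translations, of full rank. Then there are coordinates $(s,y,t)$, with
$A=(1,0,0)$ and $\ell=t$, in which
\begin{equation}\label{eq:graph}
C\cap\{t=1\}=\{\,s>|y|^2+u(y)\,\}
\end{equation}
for a continuous $\Lambda$-periodic function $u$, and $T$ consists of the
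maps
\begin{equation}\label{eq:tau}
\tau_a(s,y,t)=(s+2\,a\cdot y+|a|^2t,\ y+at,\ t),\qquad a\in\Lambda.
\end{equation}
The ray through $A$ is curved, and $C$ is round if and only if $u$ is
constant.
\end{lemma}

\begin{proof}
Start with any coordinates in which $A=(1,0,0)$ and $\ell=t$. The
projection of $C\cap\{t=1\}$ to the $y$-space is non-empty, convex and
$\Lambda$-invariant, so it is the whole space. Since $A\in\cl C$ and
$\cl C$ contains no line, $C\cap\{t=1\}$ is the region $s>h(y)$ for a
finite convex function $h$.

An element of $T$ inducing the translation $a$ acts on $\{t=1\}$ by
$(s,y)\mapsto(s+\beta_a(y)+c_a,\,y+a)$, with $\beta_a$ linear. Therefore
\[
h(y+a)-h(y)=\beta_a(y)+c_a.
\]
In particular the element is determined by $a$. For $a,b\in\Lambda$ we
get
\[
\beta_a(b)=h(a+b)-h(a)-h(b)+h(0).
\]
This is symmetric, and linear in $b$, so it extends to a symmetric
bilinear form. Put $k(y)=\frac12\beta_y(y)$. Then $h-k$ changes by a
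constant under each translation in $\Lambda$. So $h-k$ is the sum of a
linear function and a periodic function $u$. We absorb the linear
function into $s$.

Suppose that $k(y)\le0$ for some $y\ne0$. Then $h$ is convex and bounded
above on the line $\R y$, hence constant there, and $\cl C$ contains a
line. So $k$ is positive definite, and we may take $k(y)=|y|^2$. This
gives (\ref{eq:graph}) and (\ref{eq:tau}).

After adding a multiple of $t$ to $s$ we have $u>0$. Then $s>0$ on
$\cl C\setminus\{0\}$. In the slice $s=1$, the boundary is given away
from $A$ by
\begin{equation}\label{eq:chart}
t=|y|^2+t^2\,u(y/t).
\end{equation}
Since $u$ is bounded, $t=|y|^2+O(|y|^4)$ near $A$, and the ray is curved.
Finally, $C$ is round exactly when $h$ is a quadratic polynomial, that
is, when the bounded function $u$ is constant.
\end{proof}

\section{Abelian Fibrations}\label{sec:fib}

Let $(X,\Delta)$ be a \CY\ pair. Let $f\colon X\to S$ be a contraction
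with $0<\dim S<\dim X$, and with generic fibre $X_\eta$. Because $X$ is
$\Q$-factorial and $H^1(X,\OB_X)=0$, restriction gives a surjection
$L\otimes\Q\to\Pic(X_\eta)\otimes\Q$. Its kernel is spanned by the
vertical divisors. If they span a space of dimension $v$, we get the
Shioda--Tate formula
\begin{equation}\label{eq:st}
\rho=v+\rank\Pic^0(X_\eta)+\rho(X_\eta).
\end{equation}
Both $v$ and $\rho(X_\eta)$ are at least $1$.

We call $f$ an \emph{Abelian fibration} if $X_\eta$ is a torsor under an
Abelian variety $J$. Its \emph{Mordell--Weil rank} is the rank of
$J(\C(S))$. This is also the rank of $\Pic^0(X_\eta)$, since $J$ is
isogenous to its dual.

\begin{definition}
An Abelian fibration has \emph{maximal rank} if its Mordell--Weil rank is
$\rho-2$. Equivalently, $v=\rho(X_\eta)=1$. The pull-backs of ample
divisors on $S$ then lie on a single ray.

A \emph{fibration ray} of $\Mov$ or of $\BigC$ is the ray of an Abelian
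fibration of maximal rank on a small $\Q$-factorial modification of $X$.
A \emph{fibration ray} of $\Amp$ is the ray of an Abelian fibration of
maximal rank on $X$ itself, such that all curves contained in fibres are
numerically proportional.
\end{definition}

\begin{theorem}\label{thm:fibcurved}
Let $X$ be a \CY\ variety, and let $C$ be $\Amp$, $\Mov$ or $\BigC$.
Every fibration ray of $C$ is curved.
\end{theorem}

\begin{proof}
We may assume that the fibration $f$ is defined on $X$. Let $A$ be the
pull-back of an ample divisor on $S$. Let $\ell$ be the degree on a
complete intersection curve in a general fibre. Then $\ell$ is
non-negative on $C$ and vanishes at $A$. Since $v=\rho(X_\eta)=1$,
\[
(\ker\ell)/\R A\cong\Pic^0(X_\eta)\otimes\R.
\]

Translation $t_P$ by a point $P\in J(\C(S))$ is a birational automorphism
of $X$ over $S$. It is an isomorphism in codimension $1$, because $X$ is
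terminal and $K_X$ is nef. So it preserves $\Mov$ and $\BigC$, and fixes
$A$ and $\ell$. In the case $C=\Amp$, the class $t_P^*H-H\in\ker\ell$ has
degree $0$ on every curve in a fibre, for any ample $H$. So $t_P^*H$ is
$f$-ample, $t_P$ is biregular, and $\Amp$ is preserved too.

Translations act trivially on $\Pic^0(X_\eta)$. Hence $t_P$ acts on
$\{\ell=1\}/\R A$ by a translation, proportional to the class of
$t_P^*H-H$ in $\Pic^0(X_\eta)$. The map $P\mapsto t_P^*H-H$ is the
isogeny given by the polarization $H$. So these translations span
$(\ker\ell)/\R A$. They are integral, so they form a lattice. Now apply
Lemma~\ref{lemma:cusp}.
\end{proof}

The converse needs the minimal model program.

\begin{convention}
From here to the end of Section~\ref{sec:boundary}, we assume that
projective klt pairs of dimension $\dim X$ with pseudo-effective log
canonical divisor have good minimal models. This is classical in
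dimension at most $3$, and a proof in every dimension is given in the
recent preprints \cite{OAIab,OAImm}. If $D$ is an effective $\Q$-divisor
on $X$, then $K_X+\Delta+\eps D\equiv\eps D$. So we can run a $D$-minimal
model program that ends with $D$ semiample.
\end{convention}

\begin{theorem}\label{thm:curvedfib}
Let $(X,\Delta)$ be a \CY\ pair, and let $C$ be $\Amp$, $\Mov$ or
$\BigC$. Suppose that an effective divisor $A$ spans a smooth exposed ray
of $\partial C$. Then this ray is a fibration ray, and it contains the
class of $\Delta$.
\end{theorem}

\begin{proof}
Let $\ell$ be the supporting form at $A$. We use the hypothesis in two
ways. Every non-zero form that is non-negative on $C$ and vanishes at $A$
is a positive multiple of $\ell$. Every class in $\cl C\cap\ker\ell$ is
proportional to $A$.

Inside $\BigC$, the nef and movable cones are locally polyhedral
\cite[Corollary~1.1.5]{BCHM}. A polyhedral cone of dimension at least $3$
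has no ray that is both smooth and exposed. So $A$ is not big.

\emph{The fibration.} Run an $A$-minimal model program
$X\dashrightarrow Z$. If $C=\Amp$, it has no steps. If $C=\Mov$, it
contracts no divisor.

Suppose that $C=\BigC$ and that some divisor $E$ is contracted. Then
$A-\eps E$ is pseudo-effective for small $\eps>0$, so $E$ is proportional
to $A$. The contracted divisors are linearly independent, so $E$ is the
only one, and $\rho(Z)=\rho-1\ge2$. Choose a non-zero pseudo-effective
class on $Z$ that is not big, and let $B$ be its pull-back to $X$. The
class $B+E$ is pseudo-effective. It is not big, since its push-forward to
$Z$ is not. A supporting form at $B+E$ vanishes on both $B$ and $E$, so
$\ell(B)=0$. This is impossible, as $B$ is not proportional to $E$.

In every case, then, $Z$ is a small modification, and we replace $X$ by
$Z$. After scaling, $A$ is the pull-back of a very ample divisor by a
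contraction $f\colon X\to S$ with $0<\dim S<\dim X$. If $C=\Amp$, each
curve in a fibre defines a multiple of $\ell$, so all these curves are
proportional.

\emph{The generic fibre has Picard number $1$.} Let $F$ be a general
fibre, of dimension $d$. For every ample $H$, the form
$D\mapsto D\cdot H^{d-1}\cdot F$ is a positive multiple of $\ell$. So if
$\ell(D)=0$, then $D\cdot H^{d-1}\cdot F=0$ for all ample $H$. When
$d\ge2$, differentiating in the direction of $D$ gives
$D^2\cdot H^{d-2}\cdot F=0$ as well. By the Hodge index theorem,
$D|_F\equiv0$. Thus $\rho(X_\eta)=1$.

\emph{The vertical divisors span a line.} Let $E$ be a vertical prime
divisor, so that $\ell(E)=0$. It is enough to show that
$\eps E+mA\in\cl C$ for some $\eps,m>0$. For $C=\BigC$ this is clear.
Otherwise, take $(X,\Delta+\eps E)$ klt and $m>2\dim X$, and run a
minimal model program for $\eps E+mA$. By Kawamata's bound on the length
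of extremal rays \cite{Kawamata91}, every step contracts curves $R$ with
$A\cdot R=0$ and $E\cdot R<0$. Such a curve does not define a multiple of
$\ell$, so it cannot be non-negative on $C$. It follows that there is no
step at all if $C=\Amp$, and no divisorial step if $C=\Mov$. In both
cases $\eps E+mA\in\cl C$. So $v=1$.

\emph{The fibres are Abelian.} By (\ref{eq:st}), $\Pic^0(X_\eta)$ has
rank $\rho-2>0$. So the Albanese torsor of $X_\eta$ has positive
dimension. The Albanese map of a klt pair with numerically trivial log
canonical divisor is surjective with connected fibres
\cite[Theorem~0.1]{Ambro}. The pull-back of an ample class under this map
is nef and non-zero. It is therefore ample, as $\rho(X_\eta)=1$. So the
Albanese map is finite, and hence is an isomorphism.

Finally, $\Delta|_F\equiv-K_F\equiv0$. So $\Delta$ is vertical, and its
class is a non-negative multiple of $A$.
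\end{proof}

\section{The Boundary of the Cones}\label{sec:boundary}

The results so far combine to give the main theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a \CY\ variety with $\rho\ge3$. Let $C$ be $\Amp$, $\Mov$ or
$\BigC$, and suppose that the cone conjecture holds for $C$. Then exactly
one of the following is true.

(i) $C$ is round. It is defined by an integral quadratic form, and
$\Gamma$ has finite index in the orthogonal group of that form.

(ii) The curved rays of $C$ are precisely its fibration rays. They fall
into finitely many $\Gamma$-orbits. The Gauss curvature of $\partial C$
vanishes almost everywhere, and no open part of $\partial C$ is both
strictly convex and $C^{1,1}$.

The same holds for a \CY\ pair, with the first sentence of (ii) replaced
by the statement that every curved ray is a fibration ray.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:convex}, with the $w_i$ on the rays of the
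effective divisors that span $\Pi$. If $C$ is round, we get (i), and (ii)
fails because every boundary ray is curved. Otherwise every curved ray is
a translate of one of these finitely many rays. So it is spanned by an
effective divisor. It is smooth and exposed, and hence is a fibration ray
by Theorem~\ref{thm:curvedfib}. The converse is
Theorem~\ref{thm:fibcurved}, and the rest is Corollary~\ref{cor:flat}.
\end{proof}

In case (i), the $\Gamma$-invariant polynomials on $N$ are the
polynomials in the quadratic form, by Borel's density theorem. In
particular there is no non-zero invariant of odd degree, and no non-zero
invariant vector. This rules out (i) in two common situations.

\begin{corollary}
Let $(X,\Delta)$ be a \CY\ pair with $\rho\ge3$.

(i) If $\dim X$ is odd and the cone conjecture holds for $\Amp$, then
every curved ray of the nef cone is a fibration ray.

(ii) If $X$ is rationally connected and $\Delta\ne0$, then each of
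$\Amp$, $\Mov$ and $\BigC$ has at most one curved ray. Such a ray is a
fibration ray, and is spanned by $-K_X$.
\end{corollary}

\begin{proof}
In (i), the top intersection form is an invariant of odd degree. In (ii),
the cone conjecture holds for $\Amp$ and $\Mov$ by
\cite[Theorem~1.3]{Xu}, and then for $\BigC$ by \cite{GLSW}. The class
$-K_X\equiv\Delta$ is a non-zero invariant vector, so the cone is not
round. Every curved ray contains this class, by
Theorem~\ref{thm:curvedfib}.
\end{proof}

\section{The Birational Automorphism Group}\label{sec:thin}

A subgroup of $\GL(L)$ is \emph{thin} if it has infinite index in the
group of integral points of its Zariski closure. The next theorem uses
neither the cone conjecture nor good minimal models.

\begin{theorem}\label{thm:thin}
Let $X$ be a \CY\ variety with $\rho\ge3$ that has an Abelian fibration
of maximal rank. Let $\Gamma$ be the image of $\Bir(X)$ in $\GL(L)$. Then
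either the Mordell--Weil translations form a subgroup of finite index in
$\Gamma$, or $\Mov$ is round, or $\Gamma$ is thin.
\end{theorem}

\begin{proof}
Take $C=\Mov$. Let $A$, $\ell$ and $T$ be as in the proof of
Theorem~\ref{thm:fibcurved}, with $A$ and $\ell$ primitive and integral.
We use the coordinates of Lemma~\ref{lemma:cusp}.

Suppose that $\Gamma$ fixes $A$. Then it also fixes $\ell$, since the ray
is smooth. It acts on $\{\ell=1\}/\R A$ by integral affine maps. It
preserves the graph in (\ref{eq:graph}), so this action is faithful and
preserves the quadratic part $|y|^2$. Thus $\Gamma$ is a discrete group
of Euclidean isometries, and $T$ has finite index in it.

Now suppose that $B=\gamma A\ne A$ for some $\gamma\in\Gamma$, and that
$\Gamma$ has finite index in $G(\Z)$, where $G$ is its Zariski closure.
We must show that $C$ is round. Since the ray of $A$ is exposed,
$\ell(B)>0$.

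Call an element $\sigma\in\Gamma$ \emph{parabolic} if $(\sigma-1)^3=0$
and $(\sigma-1)^2$ has rank $1$. Its \emph{centre} is the image of
$(\sigma-1)^2$. For $p\in C$ we have
$2\sigma^kp/k^2\to(\sigma-1)^2p$, so the centre contains a ray of
$\cl C$. This ray is fixed by $\sigma$. Points of $C$ have finite
stabilizers in $\Gamma$, so the ray lies in $\partial C$. By
(\ref{eq:tau}), $\R A$ is the centre of a parabolic element. Hence $\R B$
is the centre of a parabolic element $\sigma$.

For $a\in\Lambda\otimes\Q$, the map $\tau_a$ is a rational power of a
unipotent element of $T$, so it lies in $G(\Q)$. It therefore
commensurates $\Gamma$. So $\tau_a\sigma^k\tau_a^{-1}\in\Gamma$ for some
$k\ge1$. This element is parabolic, with centre $\R\,\tau_aB$. Since
$\ell(\tau_aB)>0$, we conclude that $\tau_aB\in\partial C$. These points
all give the same value of $u$, and their $y$-coordinates are dense. So
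$u$ is constant, and $C$ is round.
\end{proof}

\section{The \HM\ Quintic}\label{sec:hm}

Let $V$ be a general \HM\ quintic, and let $\widetilde V$ be the small
resolution on which its pencil of Abelian surfaces is a fibration. Here
$\rho=4$. Let $C=\Mov$, and let $\Gamma$ be the image of $\Bir(V)$. We
quote the following facts from \cite{Fryers}, in the coordinates
$(d_1,d_2,d_3,d_4)$ used there. The class of the fibre is $A=(1,0,0,0)$.

(a) $\Gamma$ has a rational polyhedral fundamental domain $\Pi$ on the
movable cone (Theorem~11). The only effective rays in $\partial C$ are
those of the Abelian fibrations on marked models isomorphic to
$\widetilde V$, or to the same resolution of a second general quintic
(\S7).

(b) The stabilizer of $A$ contains, with finite index, the group of maps
(\ref{eq:tau}) with $(s,y,t)=(d_1,(d_2,d_3),d_4)$. The lattice $\Lambda$
is generated by $(\frac12,\frac12)$ and $(\frac12,-\frac12)$ (\S4).

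(c) The classes $A'=(-1,0,0,5)$ and $A''=(-1,-5,0,10)$ span two more of
the rays in (a) (\S7).

(d) The slice of $C$ is $\Gamma$-equivariantly homeomorphic to hyperbolic
$3$-space, on which $\Gamma$ acts as a subgroup of finite index in a
reflection group of finite covolume. The cusps correspond to the rays in
(a) (\S6).

\begin{theorem}\label{thm:hm}
(i) The boundary of the movable cone of $V$ is strictly convex and $C^1$.

(ii) It is twice differentiable, with positive Gauss curvature, at the
ray of every Abelian fibration. It has no other curved rays.

(iii) Its Gauss curvature vanishes almost everywhere, and it is not
$C^{1,1}$ on any non-empty open set.

(iv) The group $\Gamma$ is thin, and its Zariski closure contains
$\SL_4$.
\end{theorem}

\begin{proof}
By (b) and Lemma~\ref{lemma:cusp}, the boundary in the slice $d_4=1$ is
\[
d_1=d_2^2+d_3^2+u(d_2,d_3),
\]
with $u$ periodic, and the ray of $A$ is curved. The same holds for every
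ray in (a). For a convex function, a second-order expansion at a point is
equivalent to differentiability of the gradient there
\cite{Rockafellar}, so `twice differentiable' may be read in either
sense. By (c),
\begin{equation}\label{eq:values}
u(0,0)=-\tfrac15,\qquad u(-\tfrac12,0)=-\tfrac7{20}.
\end{equation}
So $C$ is not round. Theorem~\ref{thm:convex} and (a) now give (ii).

For (i) we use \cite[Theorem~0.15]{CLT}. This concerns a properly convex
projective manifold $\Omega/\Gamma_0$ of finite Hilbert volume that is
the interior of a compact manifold whose boundary components have
parabolic holonomy. It says that $\Omega$ is strictly convex and has
$C^1$ boundary as soon as $\Gamma_0$ is hyperbolic relative to the
boundary subgroups. Take for $\Omega$ the slice of $C$, and for
$\Gamma_0$ a torsion-free subgroup of finite index in $\Gamma$. The
topological hypothesis and relative hyperbolicity follow from (d), and
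the holonomy is parabolic by (b). By (a), the slice of $\Pi$ meets
$\partial\Omega$ only in finitely many vertices. Near such a vertex it
lies in a region where $y$ is bounded and $s$ is large, in the
coordinates of (\ref{eq:graph}). This region has finite volume in the
hyperbolic space $s>|y|^2+\max u$, which is contained in $\Omega$. So it
has finite Hilbert volume in $\Omega$. This proves (i), and (iii) then
follows from Corollary~\ref{cor:flat}.

For (iv), $\Gamma$ is not virtually Abelian by (d), so it is thin by
Theorem~\ref{thm:thin}. Let $G$ be the identity component of its Zariski
closure over $\C$. Then $G$ contains the group $U$ of all the maps
$\tau_a$, and the corresponding groups for $A'$ and $A''$. The vectors
fixed by $U$ are the multiples of $A$. So a non-zero $G$-invariant
subspace contains $A$, and likewise $A'$. The $U$-orbit of $A'$ spans
$\C^4$, so $G$ is irreducible.

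A connected irreducible proper subgroup of $\SL_4(\C)$ preserves a
symplectic form or a quadratic form. The first is impossible, because
$\tau_a$ has Jordan blocks of sizes $3$ and $1$. A $U$-invariant
quadratic form is a combination of $st-|y|^2$ and $t^2$. A $G$-invariant
one must also vanish at $A'$ and $A''$, since each of these lies in the
image of $n^2$ for some $n$ in the Lie algebra of $G$ with $n^3=0$. By
(\ref{eq:values}), such a form is zero. So $G=\SL_4$.
\end{proof}

The rays in (ii) are dense in the boundary \cite[\S7]{Fryers}, and
Theorem~10 of that paper asserts that the boundary is not twice
differentiable at any of them. The argument there produces boundary
points approaching $A$ along two different quadrics tangent at $A$. In
the slice $d_1=1$, equation (\ref{eq:chart}) shows that these quadrics
are
\[
d_4=d_2^2+d_3^2+c\,d_4^2,\qquad c=-\tfrac15,\ -\tfrac7{20}.
\]
They agree to third order at $A$, so they do not obstruct a second
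derivative there. What they show is that $u$ is not constant. By
Theorem~\ref{thm:convex}, this is enough to make the Gauss curvature
vanish at every irrational ray where it exists.

\end{document}
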